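\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Short Proof That Leximin Cake Sharing Is Truthful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In cake sharing, a group of agents selects one subset of a divisible resource, of bounded length, for common use.
Bei, Lu, and Suksompong proved that under piecewise uniform utilities, the leximin solution is truthful as long as it blocks each agent from the cake that she did not ask for.
We give a short proof of their theorem which handles all misreports at once and needs no lemmas.
If a misreport were profitable, then a single weighted average of the truthful and the manipulated outcomes would be a leximin improvement in either the true or the reported instance.
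The same argument shows that no coalition can misreport to the strict benefit of all its members, even when different parts of the cake have different costs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many collective decisions concern a resource that everyone can use at the same time, but of which only a limited amount can be provided.
A club, for example, may have the money to rent a hall for ten hours a week, while its members disagree about which hours are convenient.
\citet{BeiLuSu21} modeled such decisions as \emph{cake sharing}: the resource is an interval, each agent desires some part of it, and a mechanism selects a subset of bounded length for all agents to share.

A natural way to make this choice is the \emph{leximin solution}, which gives priority to the agents who are worst off.
Since it favors agents who appear to be poorly served, one might expect it to reward those who conceal part of what they desire.
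The main theorem of Bei et al.\ says that neither this nor any other misreport pays, provided that an agent may only use cake that she claimed to desire.
The existing proofs of this theorem and of its precursor for lotteries \citep{AzizBoMo20} break a misreport into steps of special types and analyze how the solution responds to each type.
Can the truthful outcome and the manipulated one be compared directly?

\subsection{Our Results}
\label{sec:our-results}

In Section~\ref{sec:leximin}, we show that they can.
We prove the theorem of \citet[Theorem~3.3]{BeiLuSu21} in full: the number of agents, the length bound, the piecewise uniform utilities, the misreport, and the tie-breaking are all arbitrary.
The proof constructs one piece of cake and evaluates it in the true and the reported instances.
It uses no intermediate instances, no induction, and no prior knowledge of leximin beyond its definition.
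In particular, the uniqueness of the leximin utilities, on which the original proof relies, comes out as a special case.

In Section~\ref{sec:groups}, we observe that the argument also rules out joint misreports that strictly benefit every member of a coalition, and that it allows a budget on cost in place of the bound on length.
An example shows that the word ``strictly'' cannot be dropped.

\subsection{Related Work}
\label{sec:related}

The proof of \citet{BeiLuSu21} has three layers.\footnote{Our descriptions of the proofs of Bei et al.\ and Aziz et al., and the numbers of their statements, refer to the arXiv versions listed in the references.}
It first shows that all leximin outcomes yield the same utilities (their Proposition~3.1) and analyzes small perturbations called \emph{$\varepsilon$-changes} (Lemma~3.5).
It then establishes three facts about an agent who shrinks her desired piece (Lemmas~3.6--3.8).
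Finally, it links the true instance to the reported one through two auxiliary instances.

The closest earlier result is due to \citet[Theorem~1]{AzizBoMo20}.
In the model of \citet{BogomolnaiaMoSt05}, where the outcome is a lottery over finitely many alternatives, they proved that leximin is \emph{excludable strategyproof}, which is their term for truthfulness with blocking.
Their proof treats enlarged and reduced approval sets as separate claims, and proceeds by induction over the utility levels of the leximin outcome.
Without blocking, leximin is highly manipulable in that model \citep{AzizLeVo26}.

We borrow an idea from each of these two proofs.
Mixing the outcomes of two profiles with unequal weights, so that the manipulator's utility stays above a given level, appears in the induction of Aziz et al.\ and in the $\varepsilon$-changes of Bei et al.
Averaging two outcomes and looking at the lowest utility on which they disagree is how Bei et al.\ prove uniqueness within a single instance.
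Our contribution is to notice that, with a suitable weight, this uniqueness argument works \emph{across} two instances and then proves the entire theorem.

Convexity also underlies the group strategyproofness of leximin-type rules in other domains, such as the randomized allocation of private goods \citep{BogomolnaiaMo04,KurokawaPrSh18} and problems with single-peaked preferences \citep{Moulin17}.
We do not use any of these results.

\section{Preliminaries}
\label{sec:prelim}

We work in the model of \citet{BeiLuSu21}.
The \emph{cake} is the interval $[0,1]$, a \emph{piece} is a finite union of closed subintervals, and $\ell(S)$ denotes the length of a piece~$S$.
The set of agents is $N=\{1,\dots,n\}$.
Each agent~$j$ has a \emph{desired piece} $W_j$ and the \emph{piecewise uniform} utility function
\[
u_j(S)=\ell(S\cap W_j).
\]
A piece $S$ is \emph{feasible} if $\ell(S)\le\alpha$, where $\alpha\in(0,1)$ is a fixed parameter.
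An \emph{instance} $R$ lists the desired pieces $W_1,\dots,W_n$.
For a second instance $R'$, we write $W_j'$ and $u_j'$ for the corresponding objects.

\begin{definition}[Leximin]
\label{def:leximin}
In a given instance, a piece $B$ is a \emph{leximin improvement} over a piece $A$ if the vector $(u_j(B))_{j\in N}$ is lexicographically larger than $(u_j(A))_{j\in N}$ once both are sorted in non-decreasing order.
A feasible piece is a \emph{leximin piece} if no feasible piece is a leximin improvement over it.
The \emph{leximin solution} selects a leximin piece $A$ for the reported instance and lets each agent access only the part of $A$ that lies in her reported piece.
\end{definition}

Leximin pieces exist because the feasible utility vectors form a compact set.
The restriction on access is known as \emph{blocking}.
It means that if agent~$i$ desires $W_i$ but reports $W_i'$, and the piece $A'$ is selected, then her utility is $\ell(A'\cap W_i'\cap W_i)$.

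\begin{definition}[Truthfulness]
\label{def:truthful}
A mechanism is \emph{truthful} if, whatever the other agents report, no agent obtains a higher utility from any report than from reporting her desired piece.
\end{definition}

\begin{example}
\label{ex:running}
Take $\alpha=1/3$ and four agents with
\[
W_1=[0,2/3],\quad W_2=[2/3,1],\quad W_3=[0,1/3]\cup[2/3,1],\quad W_4=[1/3,1].
\]
A piece that contains lengths $p,q,r$ of the three thirds of the cake yields the utilities $(p+q,\ r,\ p+r,\ q+r)$.
Since $p+q+r\le 1/3$, the smallest utility is at most $1/6$, with equality exactly when $p+q=r=1/6$.
Subject to this, the utilities of agents $3$ and $4$ sum to $1/2$, so every leximin piece has $p=q=1/12$ and yields $(1/6,1/6,1/4,1/4)$.
\end{example}

\section{Truthfulness of the Leximin Solution}
\label{sec:leximin}

We now prove the main theorem.

\begin{theorem}[\citealp{BeiLuSu21}]
\label{thm:main}
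The leximin solution is truthful, no matter how ties are broken.
\end{theorem}

The idea is to average the truthful and the manipulated outcomes, with enough weight on the latter that the manipulator still gains.
Then every agent whose utility differs between the two outcomes receives more than the lower of her two utilities.
The outcome responsible for the lowest of all these utilities cannot have been leximin.

\begin{proof}
Let $R$ and $R'$ be instances with $W_j'=W_j$ for all $j\ne i$, let $A$ and $A'$ be any leximin pieces for them, and write $x_j=u_j(A)$ and $x_j'=u_j'(A')$.
Suppose that agent~$i$ gains by reporting $W_i'$ in place of $W_i$, that is,
\[
y:=\ell(A'\cap W_i'\cap W_i)>x_i.
\]
Fix $\lambda\in(0,1)$ with $\lambda y>x_i$.

Cut the cake at all endpoints of $W_1,\dots,W_n,W_i'$.
Form a piece $B$ by taking, from each resulting interval $I$, a subinterval of length $(1-\lambda)\ell(A\cap I)+\lambda\ell(A'\cap I)$.
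Summing over the intervals, we get
\[
\ell(B\cap T)=(1-\lambda)\ell(A\cap T)+\lambda\ell(A'\cap T)
\qquad\text{for } T=[0,1],W_1,\dots,W_n,W_i'.
\]
Hence $B$ is feasible, and in \emph{both} instances it gives agent~$i$ at least $\lambda y>x_i$ and each agent $j\ne i$ exactly $(1-\lambda)x_j+\lambda x_j'$.

Let $D=\{j\in N : x_j\ne x_j'\}$, which contains $i$ because $x_i'\ge y>x_i$.
Let $m$ be the smallest of the numbers $x_j$ and $x_j'$ with $j\in D$.
By the previous paragraph, in both instances,
\begin{equation}
\label{eq:key}
\text{$B$ gives each $j\in D$ more than $m$, and each $j\notin D$ exactly $x_j=x_j'$.}
\end{equation}

In at least one of the two instances, the chosen leximin piece ($A$ in $R$, or $A'$ in $R'$) gives the agents in $D$ a minimum utility of exactly $m$.
Replace that piece by $B$.
By~\eqref{eq:key}, each utility below $m$ occurs as often as before, while $m$ occurs strictly less often.
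The sorted utility vectors therefore first differ at a position where the old one has $m$ and the new one has a larger number.
So $B$ is a leximin improvement over a leximin piece, a contradiction.
\end{proof}

Blocking enters the proof through the inequality $u_i'(A')\ge y$: whatever the manipulator enjoys is also counted in her reported utility.
The unequal weights are needed because her reported utility $u_i'(A)$ for the truthful outcome may be as low as zero.

The proof does not require $W_i'\ne W_i$.
Taking $R'=R$ gives $u_i(A')\le u_i(A)$ for any two leximin pieces $A$ and $A'$, so we recover Proposition~3.1 of \citet{BeiLuSu21}.

\begin{corollary}
\label{cor:unique}
All leximin pieces of an instance yield the same utility vector.
\end{corollary}

\section{Coalitions and Non-Uniform Costs}
\label{sec:groups}

In this section, we extend the argument in two directions at once.
First, several agents may misreport together.
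Second, as in Appendix~B of \citet{BeiLuSu21}, there may be a publicly known, piecewise constant \emph{cost function} $c\colon[0,1]\to\mathbb{R}_{\ge0}$, in which case a piece $S$ is feasible if $\int_S c\le\alpha$.
We apply Definition~\ref{def:leximin} with this notion of feasibility; the original model is the case $c\equiv1$.

\begin{theorem}
\label{thm:group}
For every piecewise constant cost function and all tie-breaking, no nonempty set of agents can misreport to the leximin solution so that each of its members obtains a strictly higher utility.
\end{theorem}

\begin{proof}
Let $R$ and $R'$ differ only in the desired pieces of the agents in a nonempty set~$C$, and define $A,A',x_j,x_j'$ as in the proof of Theorem~\ref{thm:main}.
Suppose that $y_i:=\ell(A'\cap W_i'\cap W_i)>x_i$ for all $i\in C$.
As $C$ is finite, there is a $\lambda\in(0,1)$ with $\lambda y_i>x_i$ for all $i\in C$.

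Construct $B$ as before, this time cutting at the endpoints of all $W_j$ and $W_j'$ as well as at the discontinuities of $c$.
The cost of $B$ is a weighted average of the costs of $A$ and $A'$, so $B$ is feasible.
In both instances, $B$ gives each $i\in C$ at least $\lambda y_i>x_i$ and each $j\notin C$ exactly $(1-\lambda)x_j+\lambda x_j'$.
Define $D$ and $m$ as before.
We have $C\subseteq D$ since $x_i'\ge y_i>x_i$ for $i\in C$, and so \eqref{eq:key} holds in both instances.
The last paragraph of the proof of Theorem~\ref{thm:main} now yields a contradiction.
\end{proof}

On the other hand, an agent may be able to help another at no loss to herself, even when costs are uniform.

\begin{example}
\label{ex:group}
In Example~\ref{ex:running}, let agent~$1$ report $[0,1/3]$.
The reported utilities become $(p,\ r,\ p+r,\ q+r)$, so every leximin piece has $p=r=1/6$ and $q=0$.
Agent~$1$ still obtains $1/6$, whereas the utility of agent~$3$ rises from $1/4$ to $1/3$.
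Thus, the coalition $\{1,3\}$ can make one member better off without making the other worse off.
\end{example}

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have derived the truthfulness of the leximin solution from a single averaging step.
The argument rests on two features of cake sharing: feasible outcomes can be averaged, and blocking caps a manipulator's utility at both her true and her reported utility for the selected piece.
It should therefore be of use in other models with these features.

We close with two questions.
First, in view of Example~\ref{ex:group}, is there a Pareto optimal mechanism with blocking that gives a positive utility to every agent who desires a positive length of cake, and that also resists coalitions in which only some members gain and none lose?
Second, for non-uniform costs, \citet{BeiLuSu21} asked whether truthfulness and Pareto optimality can be achieved together with their guarantee on the fraction of its desired piece that each agent receives.
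The mechanism in Theorem~\ref{thm:group} has the first two properties, since every Pareto improvement is a leximin improvement.
However, we do not establish the third, so our results do not settle their question.

\end{document}
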